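\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ord}{\mathrm{ord}\,}
\newcommand{\ini}{\mathrm{in}\,}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\title{Bi-Lipschitz classification of plane-to-plane germs of corank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $F=(x,f)\colon(\bC^2,0)\to(\bC^2,0)$ be a finite holomorphic germ of corank one. We classify all such germs up to bi-Lipschitz right-left equivalence. The answer depends on a rational number $h$, the height of $F$. For $h\geq1$ the complete invariant is discrete. For $h<1$ it is given by the initial parts of the differences of the polar roots and by the differences of the roots of the discriminant, taken up to relative order $1-h$.
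\end{abstract}

\section{Introduction}

Let $F,G\colon(\bC^2,0)\to(\bC^2,0)$ be finite holomorphic germs. They are {\em bi-Lipschitz equivalent} if $\psi\circ F=G\circ\phi$ for some germs of bi-Lipschitz homeomorphisms $\phi,\psi$ of $(\bC^2,0)$. No subanalyticity is assumed.

For plane curves the bi-Lipschitz classification agrees with the topological one (see \cite{PT}, \cite{NP}). For functions of two variables Henry and Parusi\'nski \cite{HP} found continuous moduli along the polar curve; further invariants are given in \cite{MPT}. Sufficient conditions for the equivalence of germs can be found in \cite{FR}, \cite{CSS} and \cite{CNR}. Fernandes \cite{Fe} recently showed that finite plane-to-plane germs have moduli, already in corank one, by attaching a real number to certain pairs of branches of the critical set. As far as we know, no complete invariant has been available. We give one for all finite germs of corank one. The polar curve and the discriminant need not be reduced. Germs of corank two are not treated.

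\medskip

By versality of the standard unfolding of $y^p$ (see \cite{AGV}), a finite germ of corank one is analytically equivalent to a {\em normal form} $u=x$, $v=f(x,y)$, where
$$f=y^p+a_2(x)y^{p-2}+\cdots+a_{p-1}(x)y,\qquad p\geq2,\quad a_k(0)=0 .$$
Its {\em height} is $h=\min_k(\ord a_k)/k$, with $h=\infty$ for $f=y^p$. The line $x=0$ is transverse to $f=0$ if $h\geq1$ and tangent to it if $h<1$. Let $\gamma_1,\dots,\gamma_{p-1}$ be the Newton--Puiseux roots of $\partial f/\partial y$, called {\em polar roots}. The series $v_i(x)=f(x,\gamma_i(x))$ are the roots of the discriminant, and $\Delta_1,\dots,\Delta_s$ denote the distinct ones. The objects attached to a second normal form $G=(x,g)$ carry a hat. The germ $\overline G$ is obtained by conjugating the coefficients of $g$.

Let $\Lambda(u,v)=(c_1u+c_2v,c_3v)$ with $c_1c_3\neq0$. A biholomorphism of the source and a shear $(u,v)\mapsto(u,v-c(u))$ bring $\Lambda\circ F$ to a normal form, which we call a {\em linear transform} of $F$. We write $\ini\gamma$ for the term of lowest order of a Puiseux series $\gamma$, with $\ini0=0$.

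\medskip

For the tangential case we prove in Section~\ref{tangential}:

\begin{Theorem}\label{T1}
Let $F,G$ be normal forms and let $F$ have height $h<1$. They are bi-Lipschitz equivalent if and only if $p=\hat p$ and, after replacing $F$ by a linear transform and possibly $G$ by $\overline G$, the polar roots can be numbered so that for all $i,j$
\begin{align}
\ini(\hat\gamma_i-\hat\gamma_j)&=\ini(\gamma_i-\gamma_j),\tag{A}\\
\hat v_i-\hat v_j&=(v_i-v_j)\bigl(1+O(x^{1-h})\bigr).\tag{B}
\end{align}
\end{Theorem}

Conditions (A) and (B) involve finitely many coefficients. However, (B) applies to every pair of roots of the discriminant, no matter how large their contact is. Consequently moduli occur in arbitrarily high order, even for fixed $p$ and $h$ (Example~\ref{deep}).

Call a polynomial of degree $p$ {\em centred} if it is monic and has no term of degree $p-1$. Let $\cH_s$ be the space of centred polynomials of degree $p$ with exactly $s$ critical values. For small $r$, the map $x\mapsto f(x,\cdot)$, $|x|=r$, is a loop in $\cH_s$, the {\em loop of $F$}. Its free homotopy class records the braid of the discriminant together with the monodromy of the covering $F$.

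\begin{Theorem}\label{T2}
Let $F,G$ be normal forms and let $F$ have height $h\geq1$. They are bi-Lipschitz equivalent if and only if $p=\hat p$, $s=\hat s$, and the loop of $F$ is freely homotopic in $\cH_s$ to the loop of $G$ or of $\overline G$. In particular these germs form only countably many classes.
\end{Theorem}

The paper is organized in the following way. Section~\ref{prelim} collects facts on critical values of polynomials and the first properties of an equivalence. In Section~\ref{construction} we construct equivalences by moving the roots of the discriminant, which gives the sufficiency of (A) and (B). Section~\ref{transverse} contains the proof of Theorem~\ref{T2}.

For $h<1$ the images of the lines $y=\mathrm{const}$ form a web, which an equivalence must preserve up to an error $|x|^{1-h}$ after rescaling. In Section~\ref{webs} we show that a map with this property is close to a smooth one. In the last section we apply this at all scales, finish the proof of Theorem~\ref{T1} and give examples.

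\section{Preliminaries}\label{prelim}

The letters $c,C$ denote constants that may change from line to line. We write $A\asymp B$ if $A/B$ and $B/A$ are bounded. Except in Lemma~\ref{first} we assume $h<\infty$.

\subsection{The principal polynomial}

Put $q=ph$. Since $h\geq1/(p-1)$, we have $q>1$. For a small complex number $t\neq0$ with a chosen logarithm, set
$$f^t(X,Z)=t^{-q}f(tX,t^hZ).$$
As $t\to0$ these functions converge to a quasi-homogeneous polynomial $f^0$. The {\em principal polynomial} $P(z)=f^0(1,z)$ is centred, vanishes at $0$ and differs from $z^p$. Hence each of its fibres contains a nonzero point, and it has at least two critical values. The coefficients of $x^q$ in the $\Delta_j$ are the critical values of $P$. This is the first instance of the description of the initial terms of the discriminant given in \cite{GGL} by means of the tree model of \cite{KL}. It follows that
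\begin{equation}\label{q}
\min_{i\neq j}\ord(\Delta_i-\Delta_j)=q .
\end{equation}

\begin{Lemma}\label{theta}
Let $\theta(z)=zP'(z)$. Either $P=z^{2m}+cz^m$, or $\theta$ takes three non-collinear values on $P^{-1}(w)$ for all $w$ in a nonempty open set.
\end{Lemma}

\begin{proof}
Suppose that the values of $\theta$ on every regular fibre are collinear. Consider the distinct branches of $\theta\circ P^{-1}$. The ratios of their differences are holomorphic and real, hence constant. So the monodromy preserves the set of extreme branches. As it is transitive, there are at most two branches.

By L\"uroth's theorem $P,\theta\in\bC[Q]$ for a polynomial $Q$ such that $P$ has degree at most two in $Q$. If this degree is one, $\theta$ is an affine function of $P$, so $P=z^p$, which is excluded. Otherwise we may take $P=Q^2+\mathrm{const}$ with $Q$ monic of degree $m$. Then $2zQQ'\in\bC[Q]$ gives $zQ'=mQ+\mathrm{const}$, so $Q=z^m+\mathrm{const}$.
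\end{proof}

\subsection{Polynomials with given critical values}

The Lyashko--Looijenga map sends a centred polynomial to its critical values. It is a finite morphism, and it makes $\cH_s$ a finite unramified covering of the space of $s$-element subsets of $\bC$ (see \cite{LZ}, Chapter~5).

For a configuration $\mathbf c=(c_1,\dots,c_n)$ of distinct points and a tangent vector $\delta\in\bC^n$ put
$$\|\delta\|=\max_{i\neq j}\frac{|\delta_i-\delta_j|}{|c_i-c_j|}.$$
Let $A\in\cH_s$ have critical values $\Delta_1,\dots,\Delta_s$, and let $v=A(y)$ be a regular value. Then $y$ and the critical points of $A$ are locally holomorphic functions of $\mathbf c=(\Delta_1,\dots,\Delta_s,v)$.

\begin{Lemma}\label{log}
Let $H=\log(y-\gamma)$ or $H=\log(\gamma^*-\gamma)$, where $\gamma\neq\gamma^*$ are critical points of $A$. Then
$$|dH(\delta)|\leq C\|\delta\|,\qquad|d^2H(\delta,\delta')|\leq C\|\delta\|\,\|\delta'\|,$$
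where $C$ depends only on $p$.
\end{Lemma}

\begin{proof}
The function $R=e^{pH}/(c_1-c_2)$ is algebraic, unramified and nowhere zero on the space of configurations modulo affine maps. This space has a smooth compactification covered by charts in which the coordinates $\tau_l$ are ratios of differences $c_i-c_j$ and the boundary is $\prod\tau_l=0$ (see \cite{DP}). Near any point of it, a branch of $R$ is a monomial times a unit in the variables $\tau_l^{1/N}$, for some $N$. So $d\log R$ is a combination of the $d\log\tau_l$ with bounded coefficients. Compactness gives the first estimate. The second is Cauchy's inequality on the convex set $\{\mathbf c+\delta:\|\delta\|<1/2\}$.
\end{proof}

\begin{Lemma}\label{unique}
There is $\eta_0=\eta_0(p)>0$ with the following property. Let $A,\hat A$ be centred polynomials with critical points $\gamma_i,\hat\gamma_i$, $1\leq i<p$. If $A(\gamma_i)=\hat A(\hat\gamma_i)$ and $|(\hat\gamma_i-\hat\gamma_j)-(\gamma_i-\gamma_j)|\leq\eta_0|\gamma_i-\gamma_j|$ for all $i,j$, then $A=\hat A$.
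\end{Lemma}

\begin{proof}
Let $y$ be at distance $\rho>0$ from the critical set of $A$. Take $i$ with $|y-\gamma_i|\leq2\rho$ and put $A_i(z)=\hat A(z-\gamma_i+\hat\gamma_i)$. The $k$-th critical point of $A_i$ is within $3\eta_0|y-\gamma_k|$ of $\gamma_k$. Hence $|A_i'-A'|\leq C\eta_0|A'(y)|$ on the disc $|z-y|\leq2\rho$. As $A_i(\gamma_i)=A(\gamma_i)$, we get $|A_i-A|\leq C\eta_0\rho|A'(y)|$ there.

By Rouch\'e's theorem the equation $A_i(z)=A(y)$ has exactly one root with $|z-y|<c\rho$, and this root is within $C\eta_0\rho$ of $y$. The shifts $\hat\gamma_i-\gamma_i$ for two admissible indices differ by at most $4\eta_0\rho$. So $y^*=z-\gamma_i+\hat\gamma_i$ does not depend on $i$ and is holomorphic in $y$. Since $|y^*-y|\leq C\eta_0|y|+\mathrm{const}$, it is an affine function with slope close to $1$. Both polynomials are centred and $\hat A(y^*)=A(y)$, so $y^*=y$.
\end{proof}

\subsection{First properties of an equivalence}

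Let $\psi\circ F=G\circ\phi$ be a bi-Lipschitz equivalence of normal forms. The map $\phi$ preserves local degrees, so $\psi$ carries the discriminant curve of $F$ onto that of $G$. Put $\alpha(u)=\psi_1(u,0)$ and $b(y)=\phi_2(0,y)$. Then
\begin{equation}\label{basic}
\phi_1=\psi_1(x,f),\qquad\psi_1=\alpha(u)+O(v),\qquad\phi_2=b(y)+O(x).
\end{equation}

\begin{Lemma}\label{first}
The maps $\phi_1(\cdot,y)$, $\phi_2(x,\cdot)$, $\psi_1(\cdot,v)$, $\psi_2(u,\cdot)$ are uniformly bi-Lipschitz near the origin. The numbers $p$, $s$, $h$ are the same for $F$ and $G$.
\end{Lemma}

\begin{proof}
We have $df(0)=dg(0)=0$. By (\ref{basic}), the Lipschitz constant of $\phi_1$ in $y$ tends to zero at the origin. By $\psi_2(x,f)=g\circ\phi$, so does the Lipschitz constant of $\psi_2$ in $u$. The same is true for $\phi^{-1}$ and $\psi^{-1}$. This gives the first statement.

The number $p$ is the degree of $F$. For $t>0$ write $\psi(t,\Delta_i(t))=(u_i,\hat\Delta_i(u_i))$. Here $u_i=\alpha(t)+o(t)$ and $u_i-u_j=O(\Delta_i(t)-\Delta_j(t))$. The derivatives of the roots tend to zero, so the first statement gives $|(\hat\Delta_i-\hat\Delta_j)(u_i)|\asymp|(\Delta_i-\Delta_j)(t)|$. Exchanging $F$ and $G$ we get $s=\hat s$, and $h=\hat h$ by (\ref{q}). Note that $h=\infty$ exactly when $s=1$.
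\end{proof}

\section{Construction of equivalences}\label{construction}

In this section we subtract from $f$ the mean of $\Delta_1,\dots,\Delta_s$, and similarly for $g$. This is a holomorphic shear of the target. Put $\eta=\min(1,|x|^{1-h})$.

\begin{Proposition}\label{flow}
Let $f_\sigma(x,\cdot)\in\cH_s$, where $0\leq\sigma\leq1$ and $0<|x|<r$, be a continuous family with $f_0=f$ and $f_1=g$. Suppose that its critical values $\Delta_i(\sigma,x)$ have sum zero and are smooth, piecewise in $\sigma$. Suppose also that the functions $\ell_{ij}=\log(\Delta_i-\Delta_j)$ satisfy
\begin{equation}\label{control}
|\partial_\sigma\ell_{ij}|\leq C\eta,\qquad|x|\,|\nabla_x\ell_{ij}|\leq C,\qquad|x|\,|\nabla_x\partial_\sigma\ell_{ij}|\leq C\eta .
\end{equation}
Then $F$ and $G$ are bi-Lipschitz equivalent.
\end{Proposition}

\begin{proof}
{\em The target.} By (\ref{control}) there is $R$ with $|\Delta_i|\leq R|x|^q/2$ for all $\sigma$. Let $\chi$ be a smooth function equal to $1$ on $[0,R]$ and to $0$ beyond $2R$. We interpolate the velocities of the critical values by Shepard's inverse distance weights:
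\begin{equation}\label{weights}
\xi=\chi\Bigl(\frac{|v|}{|x|^q}\Bigr)\sum_i\omega_i\,\partial_\sigma\Delta_i,\qquad
\omega_i=\frac{|v-\Delta_i|^{-2}}{\sum_k|v-\Delta_k|^{-2}} .
\end{equation}
Put $\xi_j=(\xi-\partial_\sigma\Delta_j)/(v-\Delta_j)$. Measure a tangent vector $(dx,dv)$ by
$$N=|dx|/|x|+\max_j|d\log(v-\Delta_j)| .$$
We claim that $|\xi_j|\leq C\eta$ and $|d\xi_j|\leq C\eta N$. Where $\chi=1$ we have
$$\xi_j=\sum_{i\neq j}\omega_i\frac{\Delta_i-\Delta_j}{v-\Delta_j}\,\partial_\sigma\ell_{ij}.$$
The coefficient of $\partial_\sigma\ell_{ij}$ has modulus at most $2$ and logarithmic differential $O(N)$, so the claim holds. For $|v|\geq R|x|^q$ it follows in the same way from $\Delta_i=\frac1s\sum_k(\Delta_i-\Delta_k)$ and $|v-\Delta_j|\asymp|v|$.

Let $\psi_2(x,\cdot)$ be the time-one map of $\partial_\sigma v=\xi$. Along a trajectory $\partial_\sigma\log(v-\Delta_j)=\xi_j$. Thus trajectories avoid the critical values, and by Gronwall's inequality the flow changes $N$ by a bounded factor. Therefore
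$$\psi_2-\hat\Delta_j=(v-\Delta_j)e^{E},\qquad|E|\leq C\eta,\quad|dE|\leq C\eta N .$$
Take $\Delta_j$ nearest to $v$. For $dx=0$ we get $d\psi_2=dv+O(\eta|dv|)$. Call a vector {\em horizontal} if $dv=d\Delta_j$. For such a vector $N\leq C|dx|/|x|$, so $d\psi_2=O(|x|^{q-1}|dx|)$ on $|v|\leq2R|x|^q$. Outside this set $\psi_2=v$. Hence $\psi=(x,\psi_2)$ has bounded differential.

\smallskip
{\em The source.} The flow lifts through the coverings $f_\sigma(x,\cdot)$. We obtain $\phi_2$ with $g(x,\phi_2)=\psi_2(x,f)$. The configuration $\mathbf c=(\Delta_1,\dots,\Delta_s,v)$ satisfies along the flow
$$\|\partial_\sigma\mathbf c\|\leq C\eta,\qquad\|d\mathbf c\|\leq CN,\qquad\|d\partial_\sigma\mathbf c\|\leq C\eta N .$$
By Lemma~\ref{log} and integration in $\sigma$,
\begin{equation}\label{Ek}
\phi_2-\hat\gamma_k=(y-\gamma_k)e^{E_k},\qquad|E_k|\leq C\eta,\quad|dE_k|\leq C\eta N .
\end{equation}
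In particular $f_y/g_y(x,\phi_2)=1+O(\eta)$. So the differential of $\phi_2-y$ with respect to $y$ is $O(\eta)$.

Let $|y|\leq R'|x|^h$, with $R'$ large. Since the polynomials are centred,
$$y=\frac1{p-1}\sum_k(y-\gamma_k),\qquad\phi_2-y=\frac1{p-1}\sum_k(y-\gamma_k)(e^{E_k}-1).$$
On the lift of a horizontal vector, Lemma~\ref{log} and (\ref{Ek}) give $dy=O(|x|^{h-1}|dx|)$ and $d(\phi_2-y)=O(\eta|x|^{h-1}|dx|)$. Subtracting the contribution of $dy$, we see that the differential of $\phi_2$ with respect to $x$ is $O(\eta|x|^{h-1})=O(1)$.

For $|y|\geq R'|x|^h/2$ we have $g(x,\phi_2)=f(x,y)$, so $\phi_2$ is holomorphic. By continuity in $\sigma$ it is the solution with $\phi_2-y\to0$ as $y\to\infty$. The maximum principle gives $|\phi_2-y|\leq C\eta|x|^h\leq C|x|$. Cauchy's inequality then bounds $\partial_x\phi_2$ on $|y|\geq R'|x|^h$.

Thus $\phi=(x,\phi_2)$ and $\psi$ have bounded differentials outside complex curves, and they extend to Lipschitz maps. Reversing $\sigma$ gives their Lipschitz inverses.
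\end{proof}

\begin{Corollary}\label{sufficient}
If $h<1$ and {\rm(A)}, {\rm(B)} hold, then $F$ and $G$ are bi-Lipschitz equivalent.
\end{Corollary}

\begin{proof}
Order $\bC=\bR^2$ lexicographically, and call a Puiseux series positive if its leading coefficient is positive. By (A), the map $\gamma_i\mapsto\hat\gamma_i$ is an increasing bijection between the sets of polar roots. So it is the only bijection satisfying (A), and it commutes with the monodromy around $x=0$. By (B) it induces a bijection $\Delta_j\mapsto\hat\Delta_j$ with the same property.

The configurations $(1-\sigma)\Delta_j+\sigma\hat\Delta_j$ are therefore well defined, and they satisfy (\ref{control}) by (B). Lift them to a family in $\cH_s$ with $f_0=f$. By Lemma~\ref{log} the differences of critical points change by factors $1+O(\eta)$. Now (A) and Lemma~\ref{unique} give $f_1=g$ for small $x$.
\end{proof}

\section{The transverse case}\label{transverse}

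In this section we prove Theorem~\ref{T2}. The case $h=\infty$ follows from Lemma~\ref{first}, so let $1\leq h<\infty$. Then $\eta=1$.

A {\em cluster} is a set $I=\{k:\ord(\Delta_k-\Delta_i)\geq\tau\}$ with at least two elements. Let $q_I$ be the least order of a difference of roots in $I$. The {\em children} of $I$ are the classes of the relation $\ord(\Delta_k-\Delta_l)>q_I$ on $I$. Let $\cN$ be the space of families $c=(c_I)$, where $c_I$ is an injective map with zero sum from the children of $I$ to $\bC$. The group $\Gamma$ of permutations preserving all the orders $\ord(\Delta_k-\Delta_l)$ acts freely on $\cN$. On a compact subset of $\cN$, and for small $r$, we define a configuration $E_r(c)$ by subtracting their mean from the points
$$\sum_{I\ni i}r^{q_I}c_I(\mbox{the child containing }i),\qquad i=1,\dots,s.$$

We use two standard facts on braids.
\begin{enumerate}
\item[(i)] The map $E_r$ identifies $\pi_1(\cN/\Gamma)$ with the group of braids that preserve the system of circles around the clusters, labelled by the $q_I$. This is the decomposition into tubular and interior braids (see \cite{GW}), applied repeatedly.
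\item[(ii)] A product of nonzero powers of Dehn twists about disjoint, non-isotopic, nontrivial circles determines these circles and the exponents (see \cite{FM}, Section~3.3).
\end{enumerate}

\begin{proof}[Proof of sufficiency in Theorem~\ref{T2}]
The terms of order $q_I$ of the roots in $I$, centred and divided by $|x|^{q_I}$, define a loop $c(\arg x)$ in $\cN/\Gamma$. The points of $E_{|x|}(c(\arg x))$ are Puiseux polynomials whose differences have the same initial parts as the $\Delta_i-\Delta_j$. So the straight homotopy between these two configurations satisfies (\ref{control}). The same applies to $G$.

Let $D$ be a common denominator of the exponents for $F$ and $G$. The $D$-th power of the braid of $F$ is the product of the twists about the circles around the clusters, with exponents $D(q_I-q_{I^+})>0$. Here $I^+$ is the parent of $I$, and $q_{I^+}=0$ for the largest cluster.

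Replacing $G$ by $\overline G$ if needed, take a homotopy between the loops of $F$ and $G$. The track of the base configuration conjugates the two braids. By (ii) it identifies the labelled systems of circles. By (i) there is a smooth homotopy $c_\sigma$ from $c$ to $\hat c$ in $\cN/\Gamma$ which has the same track up to homotopy. By compactness, $E_{|x|}(c_\sigma(\arg x))$ satisfies (\ref{control}). Join it to the two straight homotopies and lift the result to $\cH_s$, starting from $f$. The end of the lift is determined by the track, so it is $g$. Proposition~\ref{flow} applies.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{T2}]
We make $\psi$ fibre-preserving on a solid torus $|u|=r$, $|v|\leq\rho$, where $r\ll\rho\ll1$. Put $(u',v')=\psi(u,v)$, $u_\sigma=(1-\sigma)u'+\sigma\alpha(u)$ and
$$\psi^\sigma(u,v)=\Bigl(u_\sigma,\ v'+\chi\bigl(|v'|/r^q\bigr)\sum_i\omega_i\delta_i\Bigr),\qquad\delta_i=\hat\Delta_i(u_\sigma)-\hat\Delta_i(u').$$
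Here $\chi$ and $\omega_i$ are as in (\ref{weights}), with $R$ large, for the point $v'$ and the nodes $\hat\Delta_i(u')$.

Where $\chi\neq0$, Lemma~\ref{first} gives $v=O(r^q)$, so $u_\sigma-u'=O(r^q)$. Hence $\delta_i=O(r^{2q-1})$, $\|\delta\|=O(r^{q-1})$ and $\partial\delta_i/\partial u'=O(r^{q-1})$. As in the proof of Proposition~\ref{flow}, the term added to $v'$ has Lipschitz constant $O(r^{q-1})$ in $(u',v')$. For fixed $u,u'$ the second component of $\psi^\sigma$ is thus a homeomorphism in $v'$ sending $\hat\Delta_i(u')$ to $\hat\Delta_i(u_\sigma)$. Where $\chi=0$ we have $|\hat\Delta_i(u_\sigma)|\leq C(r+|v'|)^q<|v'|$. So every $\psi^\sigma$ maps the discriminant to the discriminant and its complement to the complement.

It follows that $\psi^1$ pulls the covering $G$ back to one isomorphic to $F$. Moreover, $\psi^1$ embeds the disc over $u$ into the line over $\alpha(u)$. These embeddings can be deformed, continuously in $u$, first linearly to $\psi_2(u,\cdot)$, then through $\psi_2(\sigma u,\cdot)$ to $\psi_2(0,\cdot)$, and finally to the identity or to the conjugation.

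Transport the covering along this deformation and apply Riemann's existence theorem. A covering determines its centred polynomial up to $y\mapsto\zeta y$ with $\zeta^p=1$. This does not affect free homotopy classes, as the path $\lambda^{-p}g(x,\lambda y)$, $|\lambda|=1$, shows. We conclude that $u\mapsto g(\alpha(u),\cdot)$ is freely homotopic to the loop of $F$ or to the reversed loop of $\overline F$. The product $\prod_{i\neq j}(\Delta_i-\Delta_j)$ has positive winding number along the loop of any germ. So $\alpha$ has degree $1$ in the first case and $-1$ in the second, which finishes the proof.
\end{proof}

\section{Maps which almost preserve a three-web}\label{webs}

Homeomorphisms preserving a web are known to be rigid (see \cite{DJ}, \cite{Na}). We need a quantitative statement. Its proof uses the averaging method of the regularity theory of functional equations (see \cite{Ja}). The {\em dilatation} of a smooth map $b$ of one complex variable is
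$$\nu(b)=\frac{|\bar\partial b|}{|\partial b|+|\bar\partial b|}\in[0,1].$$
It is not changed by composition with conformal maps. We shall often use the following {\em interpolation inequality}: on a fixed ball, a function which is $O(\eps)$ and has bounded $C^k$ norm has gradient $O(\eps^{1-1/k})$.

\begin{Lemma}\label{web}
For $L\geq1$ and $k\geq2$ there are $c,C>0$ with the following property. Let $\Phi$ be an $L$-bi-Lipschitz map of the unit ball of $\bC^2$ into $\bC^2$. For $l=1,2,3$ let $w_l$ be holomorphic on the ball, let $\hat w_l$ be holomorphic on its image, and let $b_l\colon\{|w|\leq L\}\to\bC$ be $L$-bi-Lipschitz. Assume that all these maps send $0$ to $0$ and that
$$|w_l|\leq L,\qquad|dw_l\wedge dw_m(0)|\geq1/L\quad(l\neq m),\qquad|\hat w_l\circ\Phi-b_l\circ w_l|\leq\eps\leq c .$$
Then on the disc $|w|<c$ there are smooth maps $\tilde b_l$ with $|\tilde b_l-b_l|\leq C\eps$ and $\|\tilde b_l\|_{C^k}\leq C$, whose dilatations oscillate by at most $C\eps^{1-1/k}$.
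\end{Lemma}

\begin{proof}
Near $0$, each pair $(\hat w_l,\hat w_m)$ is holomorphic, bounded, and within $2\eps$ of a uniformly bi-Lipschitz map. By Taylor's formula its differential at $0$ has bounded inverse, if $\eps$ is small. Thus for $\{l,m,n\}=\{1,2,3\}$ we can write $w_l=R_l(w_m,w_n)$ and $\hat w_l=\hat R_l(\hat w_m,\hat w_n)$ on a fixed neighbourhood of $0$. The functions $R_l,\hat R_l$ are holomorphic, with partial derivatives bounded above and below. Taking $w=w_l$ and $z=w_m$ as coordinates, we obtain
\begin{equation}\label{functional}
b_l(w)=\hat R_l\bigl(b_m(z),\,b_n(R_n(w,z))\bigr)+O(\eps).
\end{equation}

Mollification at scale $\eps$ gives smooth $O(\eps)$-approximations of the three maps with bounded $C^1$ norms. Suppose that we have such approximations with bounded $C^j$ norms, $j\geq1$. Insert them in the right-hand side of (\ref{functional}) and average over $z$ against a fixed smooth bump function. This gives a new $O(\eps)$-approximation of $b_l$ on a smaller disc.

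In its derivatives of order $j+1$, all terms are bounded except the one containing $(D^{j+1}\tilde b_n)\circ R_n$. This factor equals $D_z[(D^j\tilde b_n)\circ R_n]$ composed with $(\partial_zR_n)^{-1}$. It occurs linearly, with a coefficient involving no derivatives of $\tilde b_m,\tilde b_n$. One integration by parts in $z$ therefore bounds this term too. By induction we reach the $C^k$ bound.

The maps $\tilde b_l$ satisfy (\ref{functional}) with an error of bounded $C^k$ norm. By interpolation we may differentiate, with error $O(\eps^{1-1/k})$. The differentials $D\tilde b_l$ are bounded below, again by Taylor's formula. Differentiation in $w$ and in $z$ shows that, up to $O(\eps^{1-1/k})$,
$$\nu(\tilde b_l)(w)=\nu(\tilde b_n)(R_n(w,z))=\nu(\tilde b_m)(z).$$
The last number does not depend on $w$.
\end{proof}

\section{The tangential case}\label{tangential}

From now on $h<1$ and $(\phi,\psi)$ is a bi-Lipschitz equivalence between $F$ and $G$. Put $\eps=|t|^{1-h}$ and
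$$\Phi(X,Z)=\Phi^t(X,Z)=\bigl(t^{-1}\phi_1,\ t^{-h}\phi_2\bigr)(tX,t^hZ).$$
This map sends fibres of $(X,f^t)$ to fibres of $(X,g^t)$. By (\ref{basic}) and Lemma~\ref{first}, on bounded sets the maps $\Phi_1(\cdot,Z)$ and $\Phi_2(X,\cdot)$ are bi-Lipschitz uniformly in $t$, and the remaining Lipschitz constants are
\begin{equation}\label{off}
\mathrm{Lip}_X\Phi_2=O(\eps),\qquad\mathrm{Lip}_Z\Phi_1=O(|t|^{q-1}).
\end{equation}
In particular $\Phi$ is uniformly bi-Lipschitz on bounded sets.

For a root $\beta$ of $f-\Delta_j$ put $\beta^t(X)=t^{-h}\beta(tX)$, and put $\Delta_j^t(X)=t^{-q}\Delta_j(tX)$. Let $\Sigma$ be the union of the graphs of the $\beta^t$. Near $X=1$ they converge to curves $Z=zX^h$, where $z$ lies in a critical fibre of $P$.

\subsection{The web of sheets}

A {\em sheet} is a local holomorphic solution $W(X,Z)$ of $f^t(X,W)=f^t(X,Z)$. Outside $\Sigma$ there are $p$ sheets, one of which is $Z$. To a sheet $W$ corresponds a sheet $\hat W$ of $g^t$ with
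\begin{equation}\label{sheet}
\hat W\circ\Phi=\Phi_2(X,W).
\end{equation}
Omitting $t$ and $X$ from the notation, we have $dW=\lambda\,(dZ-\kappa\,dX)$, where
$$\lambda=\frac{f_Z(Z)}{f_Z(W)},\qquad\kappa=\frac{f_X(W)-f_X(Z)}{f_Z(Z)} .$$

\begin{Lemma}\label{slope}
Let $(X,Z)\notin\Sigma$, with $X$ near $1$ and $Z$ bounded. Uniformly as $t\to0$,
\begin{equation}\label{kappa}
X\kappa=h\,(Z-W/\lambda)+o(1+|\lambda|^{-1}).
\end{equation}
If $Z$ is also bounded away from $0$, then some sheet has $|\lambda|\geq c$ and $c\leq|\kappa|\leq C$ at $(X,Z)$.
\end{Lemma}

\begin{proof}
Let a dot denote $t\partial_t$, so that $\dot f=Xf_X+hZf_Z-qf$. The rescaled roots satisfy $\dot\gamma_k=o(1)$, $\dot\Delta_i=o(1)$ and $\dot\Delta_i-\dot\Delta_j=O(\Delta_i-\Delta_j)$.

Let $\gamma$ be the polar root nearest to $Z$, let $\rho=|Z-\gamma|$ and $\Delta=f(\gamma)$. Note that $\dot f(\gamma)=\dot\Delta$. On the segment $[\gamma,Z]$ the factorization $f_Z=p\prod(\,\cdot-\gamma_k)$ gives $|f_Z|\leq C|f_Z(Z)|$ and $\dot f_Z=o(|f_Z(Z)|/\rho)$. Hence
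$$\dot f(Z)-\dot\Delta=o(f_Z(Z)),\qquad|f(Z)-\Delta|\leq C\rho|f_Z(Z)|\leq C|f_Z(Z)|^{p/(p-1)}.$$
The same holds for $W$, with a critical value $\Delta^*$. Put $S=|f_Z(Z)|+|f_Z(W)|$. Then $\dot\Delta-\dot\Delta^*$ is both $o(1)$ and $O(S^{p/(p-1)})$, so it is $o(S)$. Thus $\dot f(Z)-\dot f(W)=o(S)$, which is (\ref{kappa}).

Suppose that the second statement fails. Then there is a sequence with $t\to0$, $Z\to z\neq0$ and convergent $X$, along which every sheet $W_l$ tends to some $z_l$ and satisfies $\lambda_l\to0$ or $\lambda_l\to z_l/z$. Let $I$ be the set of indices with $\lim\lambda_l\neq0$. It contains the index of the sheet $Z$. Lagrange's identities $\sum_l\lambda_lW_l^j=0$, $0\leq j\leq p-2$, give
$$\sum_{l\in I}z_l^j=0,\qquad1\leq j\leq p-1 .$$
These $z_l$ are nonzero, so Newton's identities force $|I|=p$. Then $f^0(X,\cdot)$ equals $Z^p$ for some $X\neq0$, a contradiction.
\end{proof}

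\subsection{Regularity at all scales}

\begin{Proposition}\label{scales}
For every critical value $w$ of $P$, and for some regular value $w$, there is a nonzero $z_0\in P^{-1}(w)$ with the following property. For every $k\geq2$ there are $r_0,C>0$ such that for small $t$, for $|M-(1,z_0)|\leq r_0$ and for $0<r\leq r_0$ there is a smooth map $\tilde\Phi$ on the ball $B(M,r)$ with
$$|\tilde\Phi-\Phi|\leq C\eps r,\qquad|D^j\tilde\Phi|\leq Cr^{1-j}\quad(1\leq j\leq k).$$
The component $\tilde\Phi_2$ depends only on $Z$, and its dilatation oscillates by at most $C\eps^{1-1/k}$.
\end{Proposition}

\begin{proof}
We first choose $z_0$ and a holomorphic function $\Xi$ on a fixed small neighbourhood of $(1,z_0)$ such that, uniformly in $t$:
\begin{enumerate}
\item[(a)] $(\Xi,Z)$ are coordinates whose level curves are transverse to the branches of $\Sigma$;
\item[(b)] at each point outside $\Sigma$ some sheet $W$ with $|\lambda|\geq c$ has level curves transverse to those of $\Xi$ and $Z$.
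\end{enumerate}
The branches of $\Sigma$ near $(1,z_0)$ have slopes close to $hz_0$. If $q\geq2-h$, take any nonzero $z_0$ in the fibre and $\Xi=X$. Then (b) is Lemma~\ref{slope}.

Let $q<2-h$. The monomials of $f^0$ other than $Z^p$ are then linear in $X$. So $P=z^p+cz^j$, $h=1/(p-j)$ and $2j+1<p$. We take for $\Xi$ the sheet close to another simple nonzero root $z_1$ of $P=w$. There are three cases.
\begin{itemize}
\item Let $w\neq0$ be critical. The nonzero critical points satisfy $z^{p-j}=-cj/p$. They are simple, and at them $P$ is a fixed multiple of $z^j$. So at most $j$ of them lie over $w$, and the fibre has a simple point $z_1$. Let $z_0$ be a critical point over $w$. In the limit $d\Xi=hz_1\,dX$ at $(1,z_0)$. This gives (a), and Lemma~\ref{slope} gives (b).
\item Let $w=0$. Take roots $z_0,z_1$ of $z^{p-j}=-c$ with $z_0^j\neq z_1^j$, and let $W$ be a sheet close to $0$. The numbers $\theta(z_0)$, $\theta(z_1)$, $\theta(0)=0$ are distinct. By (\ref{kappa}), a sheet close to $z$ has slope close to $h(\theta(z_0)-\theta(z))/P'(z_0)$. This gives (a) and (b).
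\item For a suitable regular $w$, Lemma~\ref{theta} gives three nonzero points of the fibre with distinct values of $\theta$, and we argue in the same way.
\end{itemize}

Let $\hat\Xi$ be the coordinate $\hat X$ if $\Xi=X$, and otherwise the sheet given by (\ref{sheet}). The latter is holomorphic also on $\Phi(\Sigma)$, since it is a simple root. By (\ref{off}) and (\ref{sheet}), on any ball of radius $r$ the function $\hat\Xi\circ\Phi$ is within $C\eps r$ of a uniformly bi-Lipschitz function of $\Xi$. For $\Xi=X$ this uses $q-1\geq1-h$. The same holds for $\hat Z\circ\Phi$ and $Z$. In particular $(\hat\Xi,\hat Z)$ are holomorphic coordinates, uniformly in $t$.

Consider a point $M_1$ at distance at least $cr$ from $\Sigma$, and the sheet $W$ given there by (b). On $B(M_1,cr/2)$ the functions $f^t-\Delta_j^t=\prod(Z-\beta^t)$ have logarithmic differentials $O(1/r)$. By Lemma~\ref{log}, so has $\lambda$. Hence $|\lambda|\asymp|\lambda(M_1)|\geq c$ on this ball, and $\kappa$ is bounded by (\ref{kappa}). The functions
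$$\frac{\Xi-\Xi(M_1)}r,\qquad\frac{Z-Z(M_1)}r,\qquad\frac{W-W(M_1)}{r\lambda(M_1)},$$
and the corresponding functions for $g^t$, with the same denominators, therefore satisfy the hypotheses of Lemma~\ref{web} on the rescaled ball, with error $O(\eps)$. For the third one this follows from (\ref{off}), (\ref{sheet}) and $|\lambda(M_1)|\geq c$.

Now let $M$ be arbitrary. By (a), the level curve of $Z$ through $M$ contains such a point $M_1$ within distance $r$ of $M$. Lemma~\ref{web} gives a smooth function of $Z$, defined for $|Z-Z(M)|<c'r$, which approximates $\Phi_2$ near $M_1$. It does so near $M$ as well, because $\Phi_2$ varies by $O(\eps r)$ along the level curves. The level curve of $\Xi$ through $M$ gives an approximation of $\hat\Xi\circ\Phi$ in the same way. Together they define $\tilde\Phi$ on $B(M,c''r)$. It remains to replace $r$ by $r/c''$.
\end{proof}

\begin{Corollary}\label{increments}
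Let $\tilde\Phi$ be the approximation on $B((1,z_0),r_0)$ and fix $N$. If $M,M'\in B((1,z_0),r_0/8)$ and $|M-M'|\geq|t|^N$, then
$$\Phi(M)-\Phi(M')=\tilde\Phi(M)-\tilde\Phi(M')+O\bigl(\eps^{1-1/k}\log(1/|t|)\,|M-M'|\bigr).$$
\end{Corollary}

\begin{proof}
By interpolation, two approximations at comparable scales have differentials differing by $O(\eps^{1-1/k})$ on any common ball of comparable radius. Take the approximation on $B(M,2|M-M'|)$. At each point of the segment $[M,M']$ it is linked to $\tilde\Phi$ by a chain of $O(\log(1/|t|))$ approximations centred at that point, with doubling radii. Add the errors and integrate along the segment.
\end{proof}

\subsection{The principal part of an equivalence}

\begin{Proposition}\label{holomorphic}
At least one of the following holds.
\begin{enumerate}
\item There is a polynomial $B$ such that $b$ or $\bar b$ equals $B(y)+O(|y|^\sigma)$ for every $\sigma<1/h$.
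\item Both $f$ and $g$ have the form $y^{2m}+a(x)y^m$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Every small $y_0\neq0$ can be written as $t^hz_0$, and then $\eps\asymp|y_0|^{1/h-1}$. By (\ref{basic}) and Proposition~\ref{scales}, on the disc $|y-y_0|<c|y_0|$ the map $b$ is within $C\eps|y_0|$ of a smooth map whose dilatation is constant up to $O(\eps^{1-1/k})$. By interpolation, the constants for two discs with a large overlap differ by $O(\eps^{1-1/k})$. Along a chain of discs tending to $0$ these errors form a geometric series. So there is one number $\nu_0$ such that all the dilatations are $\nu_0+O(\eps^{1-1/k})$.

Let $\nu_0=0$. A partition of unity gives a map $\tilde b=b+O(|y|^{1/h})$ with $\bar\partial\tilde b=O(|y|^{\sigma-1})$. Taking $k$ large, we can choose for $\sigma$ any non-integer in $(1,1/h)$. The Cauchy transform of $\bar\partial\tilde b$, with a Taylor polynomial removed from the kernel, is $O(|y|^\sigma)$. It differs from $\tilde b$ by a holomorphic function, so the first statement holds. If $\nu_0=1$ we apply this to $\bar b$.

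Assume $0<\nu_0<1$. Along a sequence of positive $t\to0$, the maps $\Phi^t$ converge to a bi-Lipschitz map $\Phi^0=(\alpha_0(X),b_0(Z))$ of $\bC^2$. It sends the fibres of $(X,f^0)$ to those of $(X,g^0)$. Outside $0$ the map $b_0$ is smooth, with dilatation $\nu_0$. At almost every point $D\Phi^0$ sends $\ker dW$ to $\ker d\hat W$ for each sheet $W$, that is,
$$Db_0(\kappa\,\xi)=\hat\kappa\,D\alpha_0(\xi),\qquad\xi\in\bC .$$
If two sheets had $\kappa_1/\kappa_2\notin\bR$, then $Db_0$ would conjugate multiplication by a non-real number to a multiplication. It would be linear or antilinear, which is impossible. In the limit, $\kappa$ is proportional to a difference of two values of $\theta$, so Lemma~\ref{theta} gives $P=z^{2m}+cz^m$. The same argument for $(\Phi^0)^{-1}$ gives $\hat P=z^{2m}+\hat cz^m$.

The sheets with $\kappa\neq0$ are now those with $Z^m+W^m=-cX^{mh}$. For them $\hat\kappa\neq0$, hence
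$$b_0(Z)^m+b_0(W)^m=-\hat c\,\alpha_0(X)^{mh}.$$
Locally the left-hand side depends only on $Z^m+W^m$. Differentiating, we see that locally $b_0(Z)^m=A(Z^m)$, where $A$ is real affine and $\partial A\,\bar\partial A\neq0$.

Suppose $s\geq3$. Since $P$ has two critical values, two distinct $\Delta_j$ have the same coefficient $w$ at $x^q$. Let $z_0$ be given by Proposition~\ref{scales}. Over these two series lie roots $\beta_1,\beta_2$ with initial part $z_0x^h$. Write $\beta_1-\beta_2=ex^{h+\tau}+\cdots$, with $e\neq0$ and $\tau>0$. Along a subsequence, $\Phi$ sends their graphs to the graphs of fixed roots $\hat\beta_1,\hat\beta_2$. By (\ref{off}), $\hat\beta_1-\hat\beta_2=\hat ex^{h+\tau}+\cdots$ with $\hat e\neq0$. Corollary~\ref{increments} gives, for $X$ near $1$,
$$b_0(z_0X^h)=\hat z_0\,\alpha_0(X)^h,\qquad Db_0(z_0X^h)\bigl(eX^{h+\tau}\bigr)=\hat e\,\alpha_0(X)^{h+\tau},$$
where $\hat z_0\neq0$. In the variable $\zeta=Z^m$ this reads $DA(e_1\zeta^n)=e_2A(\zeta)^n$, with $e_2\neq0$ and $n=1+\tau/(mh)>1$. Applying $\partial\bar\partial$ we get $0=e_2n(n-1)A^{n-2}\partial A\,\bar\partial A$, a contradiction.

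Thus $s=2$. The $m$ polar roots of order $h$ have a common value $\Delta$, so $f-\Delta=Q^2$ with $Q$ centred of degree $m$ in $y$. The other polar roots are the critical points of $Q$. The values of $Q$ at them have the same square and the same initial part, so they coincide. Hence $Q-y^m$ does not depend on $y$. The same holds for $g$.
\end{proof}

From now on $t>0$. The symbol $O^*$ stands for a quantity which is $O(t^\sigma)$ for every $\sigma<1-h$.

\begin{Proposition}\label{identity}
In the first case of Proposition~\ref{holomorphic} we can replace $F$ by a linear transform, and possibly $G$ by $\overline G$, so that $\Phi=\mathrm{id}+O^*$ on bounded sets.
\end{Proposition}

\begin{proof}
We work in the region $x=O(t)$, $y=O(t^h)$, $v=O(t^q)$. Conjugating if needed, we have $\phi_2=B(y)+t^hO^*$, where $B(0)=0$ and $B'(0)\neq0$. Let $y_1,\dots,y_p$ be the roots of $f(u,y)=v$. Then
$$\prod_l\bigl(Y-\phi_2(u,y_l)\bigr)=g(\psi_1,Y)-\psi_2 .$$
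Choose $k$ such that $i=\ord\hat a_k$ equals $kh$. The coefficient $e(u,v)$ of $Y^{p-k}$ in $\prod(Y-B(y_l))$ is a holomorphic germ, and $\hat a_k(\psi_1)=e(u,v)+t^iO^*$.

If $q<2-h$ then $i=1$, so $\psi_1=c_1u+c_2v+tO^*$. If $q\geq2-h$, put $v=0$ and $|u|=t$. We get $\alpha(u)^i=\mathrm{const}\cdot u^i(1+O^*)$, so $\alpha(u)=c_1u(1+O^*)$ by continuity. By (\ref{basic}) the same formula for $\psi_1$ holds, with $c_2=0$. In both cases $c_1\neq0$, since $|\alpha(u)|\asymp|u|$.

Replace $F$ by its linear transform under $(c_1u+c_2v,v)$. The change of coordinates in the source preserves our region, so now
$$\phi_1=x+tO^*,\qquad\phi_2=B_1(y)+t^hO^*$$
with $B_1$ biholomorphic. The points $(0,\zeta y)$, $\zeta^p=1$, form a fibre of $F$. So $B_1(\zeta y)^p=B_1(y)^p+t^qO^*$. Since $ph>1$, the series $B_1^p$ contains no term $y^{p+j}$ with $0<jh<1-h$. Hence $B_1(y)=c\,y+t^hO^*$. Finally we multiply the coordinates $y$ and $v$ by $c$ and $c^p$.
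\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Sufficiency is Corollary~\ref{sufficient}; note that a linear transform has the same height, by Lemma~\ref{first}. In the second case of Proposition~\ref{holomorphic}, rescale $x$ so that the two coefficients $a(x)$ have the same initial part. The polar roots are $0$ and $(-a/2)^{1/m}$, with values $0$ and $-a^2/4$. So (A) and (B) hold.

We may therefore assume $\Phi=\mathrm{id}+O^*$. Near $X=1$ the map $\Phi$ sends the graph of each $\beta^t$ to the graph of some $\hat\beta^t$. By continuity the bijection $\beta\mapsto\hat\beta$ does not depend on $t$. It preserves fibres and multiplicities. So it matches the polar roots, and also the roots of the discriminants.

\smallskip
{\em Condition} (B). Fix a root $\Delta$ of the discriminant, with coefficient $w$ at $x^q$, and fix $N$. Let $Z$ be bounded, $V=f^t(1,Z)$ and $(\hat X,\hat Z)=\Phi(1,Z)$. We claim that
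\begin{equation}\label{key}
g^t(\hat X,\hat Z)-\hat\Delta^t(\hat X)=\bigl(V-\Delta^t(1)\bigr)(1+O^*)\qquad\mbox{if }|V-\Delta^t(1)|\geq t^N .
\end{equation}
The two differences are the products of the factors $\hat Z-\hat\beta^t(\hat X)$ and $Z-\beta^t(1)$, where $\beta$ runs over the roots of $f-\Delta$. Factors bounded away from zero have ratio $1+O^*$, because $\Phi=\mathrm{id}+O^*$.

Both differences depend only on $V$. So if $V$ is close to $w$ we may take $Z$ close to the point $z_0$ of Proposition~\ref{scales}. To a small factor apply Corollary~\ref{increments}, with $M=(1,Z)$ and $M'=(1,\beta^t(1))$. Given $\sigma<1-h$, interpolation gives $D\tilde\Phi=\mathrm{id}+O(t^\sigma)$ for large $k$. Hence $\Phi(M)-\Phi(M')=M-M'+O(t^\sigma|M-M'|)$. As $\hat\beta^t$ has bounded derivative, the ratio is $1+O(t^\sigma)$. This proves (\ref{key}).

Take $V=\Delta_j^t(1)$ with $\Delta_j\neq\Delta$, and use $\hat X=1+O^*$. We get $\hat\Delta_j-\hat\Delta=(\Delta_j-\Delta)(1+O^*)$ at $x=t$. A Puiseux series which is $O^*$ has order at least $1-h$. This is (B).

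\smallskip
{\em Condition} (A). Put $S=\Phi_2(1,\cdot)$, and write $\beta$ for $\beta^t(1)$. Fix a polar root $\gamma$, with value $\Delta$. By (\ref{off}) and (\ref{key}),
\begin{equation}\label{product}
\prod_\beta\frac{S(Z)-S(\beta)}{Z-\beta}\longrightarrow1,
\end{equation}
where $\beta$ runs over the roots of $f-\Delta$. The convergence is uniform for bounded $Z$ at distance at least $t^N$ from these roots, for any fixed $N$.

We claim that $Q(Z)=(S(Z)-S(\gamma))/(Z-\gamma)$ tends to $1$ uniformly on every annulus $ct^\tau\leq|Z-\gamma|\leq C$. Take a list $0=\tau_0<\tau_1<\cdots$ containing $\tau$ and the orders in $t$ of all nonzero $\beta-\gamma$. The claim holds for $\tau_0$, since $\Phi\to\mathrm{id}$. Assume it for $\tau_j$.

Consider a sequence $t\to0$ and points $Z$ with $\rho=|Z-\gamma|\geq ct^{\tau_{j+1}}$ and $\rho\to0$. Along a subsequence, $(S(\gamma+\rho\zeta)-S(\gamma))/\rho$ converges to a homeomorphism $S_0$ of $\bC$ fixing $0$, and each $(\beta-\gamma)/\rho$ has a limit $\zeta_\beta\in\bC\cup\{\infty\}$. If $\zeta_\beta=\infty$, then $\beta-\gamma$ has order at most $\tau_j$. So $Q(\beta)\to1$, and the corresponding factor of (\ref{product}) tends to $1$. Therefore
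$$\prod_{\zeta_\beta\neq\infty}\bigl(S_0(\zeta)-S_0(\zeta_\beta)\bigr)=\prod_{\zeta_\beta\neq\infty}(\zeta-\zeta_\beta).$$
The products are nonempty, as $\zeta_\gamma=0$. So $S_0$ is holomorphic, hence linear, and its slope is a root of unity of order at most $p$. Thus on the annulus for $\tau_{j+1}$ the function $Q$ is uniformly close to a fixed finite set. The annulus is connected and $Q\to1$ on its outer boundary. The claim follows.

Taking for $Z$ another polar root, and using (\ref{off}) once more, we obtain (A).
\end{proof}

\subsection{Examples}

A linear transform replaces $P(z)$ by $c^pP(z/c)$ for some $c\neq0$, because the rescaled change of coordinates tends to a diagonal linear map. It replaces an initial part $ex^\tau$ of $v_i-v_j$ by $c_3e(x/c_1)^\tau$. Also, (A) implies $P=\hat P$. So for $h<1$ the principal polynomial and all these initial parts are bi-Lipschitz invariants, up to such rescaling and conjugation.

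\begin{Example}
The family of \cite{Fe}, Theorem~C, has the normal form with $\partial f/\partial y=5(y^2-x)(y^2-x/\lambda)$, where $\lambda\neq0,1$. It is shown there that $\bigl|\log|\lambda|\bigr|$ is an invariant. Here $h=1/2$, and the critical points of $P$ are $\pm1$, $\pm\lambda^{-1/2}$. Hence the members with parameters $\lambda$ and $\mu$ are bi-Lipschitz equivalent if and only if $\mu\in\{\lambda,1/\lambda,\bar\lambda,1/\bar\lambda\}$.
\end{Example}

\begin{Example}
The germs $(x,xy+y^5)$ and $(x,xy+y^5+y^7)$ have $h=1/4$ and the same principal polynomial. Put $x=-5\tau^4$. The roots of their discriminants are $-4\tau^5$ and $-4\tau^5+\tau^7+O(\tau^9)$. Condition (B) compares differences of roots modulo $\tau^8$. A linear transform of the first germ with $c_2\neq0$ creates a term $\tau^6$, and one with $c_2=0$ creates no term $\tau^7$. So the two germs are not bi-Lipschitz equivalent.
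\end{Example}

\begin{Example}\label{deep}
Let $f=y^6+xy^3+x^ny^2+\lambda x^{2n-1}y$, with $n\geq2$ and $\lambda\neq1/3$. Then $h=1/3$ and $P=z^6+z^3$. Three polar roots have order $1/3$. Their values start with $-x^2/4$ and differ in order $n+2/3$, with coefficients independent of $\lambda$. The other two are $zx^{n-1}+\cdots$, where $3z^2+2z+\lambda=0$. Their values differ by
$$\tfrac4{27}(1-3\lambda)^{3/2}x^{3n-2}+\cdots .$$
The differences of orders $2$ and $n+2/3$ force $|c_1|=|c_3|=1$. So $|1-3\lambda|$ is a bi-Lipschitz invariant in this family, although all its members have the same $(2n-1)$-jet.
\end{Example}

\end{document}
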